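\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\ee}{\mathbf e}
\newcommand{\nn}{\mathbf n}
\newcommand{\ep}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\diam}{diam}

\title[Polynomial advection in the plane]{Non-convergence of the principal eigenvalue for large polynomial advection in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the principal eigenvalue $\lambda(s)$ of $-\Delta-s\vv\cdot\nabla+c(x)$ in a bounded planar domain as $s\to+\infty$. Bai, Wang, Xu, Zhang and Zhou showed that the limit can fail to exist for a drift with infinitely many oscillations. We show that it can fail for a polynomial drift in dimension two, the lowest possible, even when every trajectory tends to one of finitely many equilibria. Given any smooth domain and any smooth Jordan curve $\gamma$ in it, we construct such a drift for which $\lambda(s)$ follows $c(\gamma(t_0+L^{-1}\log\log s))$ with prescribed accuracy. The same drift works for all $c$ and for Neumann, Robin and Dirichlet conditions. As an application, in every planar habitat with a sign-changing growth rate, some polynomial current makes persistence and extinction alternate forever as its strength increases.
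\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb R^2$ be a bounded domain with smooth boundary and outer normal $\nn$. We are concerned with the behavior, as $s\to+\infty$, of the principal eigenvalue of
\begin{equation}\label{eq}
-\Delta\varphi-s\vv\cdot\nabla\varphi+c(x)\varphi=\lambda(s)\varphi,\qquad x\in\Omega .
\end{equation}
The boundary condition is Neumann, Dirichlet, or Robin with a nonnegative coefficient.

The Dirichlet problem with a large drift has been studied since the 1970s; see \cite{DEF}. For divergence-free drifts, Berestycki, Hamel and Nadirashvili \cite{BHN} identified the limit as the minimum of a Rayleigh quotient over first integrals. For gradients of potentials with nondegenerate critical points, Chen and Lou \cite{CL} proved that the Neumann eigenvalue tends to the least value of $c$ at a local maximum of the potential. On an interval, Peng and Zhou \cite{PZ} proved convergence whenever the drift changes sign finitely many times. In the plane, Liu, Lou and Zhou \cite{LLZ} computed the limit from the phase portrait of $\dot x=\vv(x)$. They assume that $\vv\cdot\nn<0$ and that the limit set consists of finitely many hyperbolic equilibria, limit cycles, homoclinic loops and families of closed orbits. They also treat some degenerate cases, and they leave cycles through several saddles for future study.

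Bai, Wang, Xu, Zhang and Zhou \cite{BWXZZ} discovered that the limit need not exist. Their drift is the gradient of a radial $C^1$ potential with infinitely many extrema, and the oscillations of $\lambda(s)$ are built into it one at a time. Zhang \cite{Z} gave a counterexample of a related kind for small diffusion.

These results suggest that in the plane, where there is no chaos, the limit exists as soon as the drift has finite complexity. We prove that this is false. For a suitable polynomial drift, the point at which $\lambda(s)$ samples $c$ travels forever around a prescribed curve.

\begin{theorem}\label{main}
Let $\gamma:\mathbb R/\mathbb Z\to\Omega$ be a smooth embedding and let $\eta>0$. There exist a polynomial vector field $\vv$ and constants $L>0$, $t_0\in\mathbb R$ with the following properties.
\begin{itemize}
\item[(i)] $\vv\cdot\nn<0$ on $\partial\Omega$, the field $\vv$ has finitely many zeros in $\bar\Omega$, and every forward trajectory of $\vv$ in $\bar\Omega$ converges to one of them.
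\item[(ii)] For every Lipschitz function $c$ on $\bar\Omega$ and each of the above boundary conditions,
\begin{equation}\label{asym}
\limsup_{s\to+\infty}\big|\lambda(s)-c(\gamma_s)\big|\le\eta\,\Lip(c),
\qquad \gamma_s:=\gamma\Big(t_0+\frac{\log\log s}{L}\Big).
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The eigenvalue is $1$-Lipschitz in $c$ for the uniform norm, and $\gamma$ can pass through any two points of $\Omega$. Hence for \emph{every} $c\in C(\bar\Omega)$ and $\eta>0$ there is a polynomial drift with
\[
\liminf_{s\to+\infty}\lambda(s)\le\min c+\eta,\qquad \limsup_{s\to+\infty}\lambda(s)\ge\max c-\eta .
\]
The Neumann eigenvalue always lies in $[\min c,\max c]$, so it can sweep almost its whole possible range. Prescribing $c\circ\gamma$, one can also approximate any continuous periodic profile in $L^{-1}\log\log s$, up to a phase shift.
\end{remark}

\begin{remark}
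The dimension is optimal: on an interval an analytic drift changes sign finitely many times, so \cite{PZ} applies. Theorem \ref{main} also shows that the convergence theorem of \cite{LLZ} has no extension to all polynomial fields. Our field has some degenerate zeros. We do not know whether the limit exists for every analytic planar field with nondegenerate zeros.
\end{remark}

The proof follows the diffusion with drift $\vv$ and noise amplitude $\ep=\sqrt{2/s}$. It starts from the cycling phenomenon of Day \cite{Day}, studied further in \cite{MS,BG}: the place where a diffusion crosses a repelling cycle rotates with the logarithm of the noise. Such crossings take a time exponential in $s$, whereas $\lambda(s)$ only sees times of order $s$. We overcome this by putting a degenerate zero on the cycle, which keeps the particle within $K\asymp\sqrt{\log s}$ noise widths of it. This zero matches an Arrhenius time with the time of a slow drift, as in the noise-induced oscillations of Freidlin \cite{Fr} and of Muratov, Vanden-Eijnden and E \cite{MVE}. Hyperbolic saddles, which change the exponent of the distance to a separatrix (cf. Bakhtin \cite{Bak}), bring the two noise scales into agreement. Crossings then take polynomial time, and their location rotates with $\log K\approx\frac12\log\log s$. Behind each crossing site we place a very flat zero, near which the particle spends almost all its time.

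Section \ref{prel} contains general estimates and the construction of $\vv$. Section \ref{local} describes the passage of the diffusion through each part of the construction, and Section \ref{global} determines where it spends its time. Theorem \ref{main} is proved in Section \ref{proof} and applied to a population model in Section \ref{appl}.

\section{Preliminaries}\label{prel}

\subsection{The associated diffusion and its exit times}

Let $\vv$ be a smooth field, cut off outside a neighborhood of $\bar\Omega$. Put
\[
\ep=\sqrt{2/s},\qquad \Lambda=\log(1/\ep),\qquad \LL=\tfrac{\ep^2}{2}\Delta+\vv\cdot\nabla ,
\]
and let $Z$ solve $\mathrm dZ_t=\vv(Z_t)\dd t+\ep\dd W_t$, where $W$ is a planar Brownian motion. Throughout, $\ep$ is small, and $C,\kappa$ are positive constants independent of $\ep$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(\ep^k)$ for every $k$. All estimates are uniform in the starting points considered.

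Let $\psi\in C_c^\infty(\mathbb R^2)$ be fixed and $1\le T\le\ep^{-2}$. It\^o's formula, the exponential martingale inequality and a union bound show that w.o.p.
\begin{equation}\label{noise}
\Big|\psi(Z_{t'})-\psi(Z_t)-\int_t^{t'}(\vv\cdot\nabla\psi)(Z)\Big|\le\ep\Lambda\sqrt T
\quad\text{for }0\le t\le t'\le\min\{t+T,\ep^{-3}\}.
\end{equation}
Locally defined functions are extended before \eqref{noise} is applied. Taking $T=1$ gives the following barrier property.
\begin{itemize}
\item[(B)] If $\vv\cdot\nabla\psi>0$ on a fixed compact set, then w.o.p. $\psi(Z)$ does not decrease by a fixed positive amount during any sojourn in that set before time $\ep^{-3}$.
\end{itemize}
If an exit time $\tau$ satisfies $\EE\tau\le T$ from every starting point, the Markov property gives
\begin{equation}\label{tail}
\EE\tau^2\le2T^2,\qquad \PP(\tau>2kT)\le2^{-k}.
\end{equation}

The first lemma is a form of the logarithmic escape from unstable equilibria; cf. \cite{Ki}.

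\begin{lemma}\label{hyp}
Let $F$ be compact and let $E$ be smooth. Suppose that $\vv\cdot\nabla E<0$ on $F$, except at finitely many interior points which are hyperbolic saddles or sources of $\vv$. Then there is a smooth $\psi_\ep$, equal to a positive multiple of $E$ near $\partial F$, such that $\LL\psi_\ep\le-1$ and $|\psi_\ep|\le C\Lambda$ on $F$. In particular, w.o.p. $Z$ leaves $F$ by time $\Lambda^3$.
\end{lemma}

\begin{proof}
Near each exceptional point there is a smooth $Q\ge0$ with $\vv\cdot\nabla Q\ge\kappa Q$, $\Delta Q\ge\kappa$ and $|\nabla Q|^2\le CQ$. For a saddle, take the square of a defining function of the stable manifold. For a source, take an adapted quadratic form. If $N$ is a large constant, then near that point
\[
\LL\log(Q+N\ep^2)\ge\frac{(\kappa-C/N)Q+\kappa\ep^2/2}{Q+N\ep^2}\ge\kappa'>0 .
\]
Let $\chi$ be a cutoff equal to $1$ near the point. Then $\LL(\chi\log(Q+N\ep^2))\ge\kappa'\chi-C\Lambda\mathbf 1_{\operatorname{supp}\nabla\chi}$. Hence $\psi_\ep=C'\Lambda E-\frac{2}{\kappa'}\sum\chi\log(Q+N\ep^2)$ works for $C'$ large, the sum being over the exceptional points. The last claim follows from Dynkin's formula and \eqref{tail}.
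\end{proof}

\begin{lemma}\label{flat}
Let $j\ge2$ be even, $a_0>0$ and $d\ge0$. Let $\vartheta$ be smooth, and suppose that on a compact set $F$
\[
|\vartheta|\le1,\qquad |\nabla\vartheta|^2\ge\tfrac12,\qquad |\Delta\vartheta|\le N,\qquad \vv\cdot\nabla\vartheta\ge a_0|\nabla\vartheta|^2(\vartheta^j-d^j).
\]
Then the mean exit time from $F$ is at most $C(a_0,j,N)\exp(4a_0d^{j+1}/\ep^2)\,\ep^{-2+4/(j+1)}$.
\end{lemma}

\begin{proof}
Let $\beta(t)=a_0(t^j-d^j)-N\ep^2$ and define $\psi$ on $[-1,1]$ by
\[
\psi'(t)=\frac2{\ep^2}\int_{-1}^t\exp\Big(-\frac2{\ep^2}\int_{t'}^t\beta\Big)\dd t' .
\]
Then $\frac{\ep^2}2\psi''+\beta\psi'=1$, so $\LL(\psi(\vartheta))\ge\frac12$ on $F$. The mean exit time is thus at most twice the oscillation of $\psi$. Since $\int_{\mathbb R}(d^j-t^j/2)_+\dd t\le2d^{j+1}$, this oscillation is at most
\[
C\ep^{-2}e^{4a_0d^{j+1}/\ep^2}\iint_{t'<t}\exp\Big(-\frac{a_0(t^{j+1}-t'^{\,j+1})}{(j+1)\ep^2}\Big)\dd t'\dd t .
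\]
The integral converges because $j\ge2$, and by scaling it equals $C\ep^{4/(j+1)}$.
\end{proof}

\subsection{The network and the form of the drift}\label{form}

We use the Weierstrass theorem in the following form: on a compact set, a smooth function can be approximated in any $C^k$ norm by polynomials having the same $k$-jets at finitely many given points.

Fix $M\ge5$ such that $|\gamma(t)-\gamma(t')|\le\eta/4$ for $|t-t'|\le4/M$. Approximating a defining function of $\gamma$, we find a polynomial $u$ whose zero set in $\bar\Omega$ is a Jordan curve $\Gamma_0$, $C^1$-close to $\gamma$, on which $\nabla u\ne0$. We may arrange that $\Gamma_0$ contains distinct points $p_0,p_1,\dots,p_M$, in cyclic order for the orientation given by $\nabla^\perp u=(-\partial_2u,\partial_1u)$, with
\[
|p_i-\gamma(i/M)|\le\eta/4,\qquad 1\le i\le M .
\]
For $1\le i\le M$ let $\Gamma_i$ be the circle of small radius $\rho$ about $p_i$. The closed discs are disjoint, lie in $\Omega$ and do not contain $p_0$. The circle $\Gamma_i$ crosses $\Gamma_0$ transversally at exactly two points $y_i,z_i$, in the order $y_i,p_i,z_i$. Put
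\[
q=\prod_{i=1}^M(|x-p_i|^2-\rho^2),\qquad \Gamma=\bigcup_{i=0}^M\Gamma_i,\qquad H=u^6q,\qquad \ww=6q\nabla^\perp u+u\nabla^\perp q .
\]
With $J=\nabla^\perp q\cdot\nabla u$ we have $\ww\cdot\nabla u=Ju$, $\ww\cdot\nabla q=-6Jq$ and $J(y_i)>0>J(z_i)$. Thus $\Gamma$ is invariant under $\ww$, and $y_i,z_i$ are hyperbolic saddles. The edges of $\Gamma$ are directed as follows:
\begin{itemize}
\item both arcs of $\Gamma_i$ go from $y_i$ to $z_i$;
\item outside the discs, $\Gamma_0$ goes from $z_i$ to $y_{i+1}$, where $y_{M+1}=y_1$; the last of these arcs contains $p_0$;
\item inside the $i$-th disc, $\Gamma_0$ goes back from $z_i$ through $p_i$ to $y_i$.
\end{itemize}
Let $\theta$ be the oriented arclength on $\Gamma_0$ measured from $p_0$, extended near $\Gamma_0$ so that $\nabla\theta\cdot\nabla u=0$. Near $p_i$ we use $\theta_0=\theta$ and $\theta_i=\theta(p_i)-\theta$ for $i\ge1$. These coordinates increase along $\ww$.

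Choose a polynomial $f_0$, positive on $\Gamma\setminus\{p_0,\dots,p_M\}$, such that
\begin{gather}
f_0=\theta^2+O(|x-p_0|^{10}),\qquad f_0=|x-p_i|^{100}+O(|x-p_i|^{101})\quad(1\le i\le M),\notag\\
\int_{\mathcal A}\frac{|\nabla H|^2}{f_0|\ww|}\dd\mathcal H^1=1\quad\text{for each of the $2M$ arcs $\mathcal A$ of the circles.}\label{var}
\end{gather}
The integrand is $|u|^{11}|\nabla q|/f_0$, so a smooth function with these properties exists. Approximate it in $C^{101}$ by a polynomial with the same jets at the $p_i$. In the same way approximate $2M$ nonnegative bump functions, one supported near the middle of each arc. By the Poincar\'e--Miranda theorem, adding a small linear combination of the latter polynomials restores \eqref{var} exactly. Positivity persists by Taylor's formula.

Choose also a polynomial $h_0$ with $h_0=-u^6+O(|x-p_0|^{10})$ and $h_0(p_i)=-1$ for $i\ge1$. Our drift is
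\begin{equation}\label{v}
\begin{gathered}
\vv=f\ww+h\,uq^2\nabla u+(uq)^{102}\ee,\\
f=f_0-Au^8q^2\prod_{i=1}^M|x-p_i|^{100},\qquad h=h_0+gf_0 .
\end{gathered}
\end{equation}
The remaining data are chosen in this order: a large number $\mu$ in \eqref{mu}, the polynomial $g$ in \eqref{mult}, a large number $A$ in \eqref{A}, and the polynomial field $\ee$ in Lemma \ref{ext}.

We have $\vv\cdot\nabla u=k_uu$ and $\vv\cdot\nabla q=k_qq$, where
\begin{align*}
k_u&=fJ+hq^2|\nabla u|^2+(uq)^{101}q\,\ee\cdot\nabla u,\\
k_q&=-6fJ+huq\,\nabla u\cdot\nabla q+(uq)^{101}u\,\ee\cdot\nabla q .
\end{align*}
Hence $\vv\cdot\nabla H=\alpha H$ with $\alpha=6k_u+k_q$, and $\alpha=0$ on $\Gamma_1,\dots,\Gamma_M$. On $\Gamma$ we have $\vv=f_0\ww$, so the zeros of $\vv$ on $\Gamma$ are the $p_i$ and the hyperbolic saddles $y_i,z_i$. On $\Gamma_0$ the function
\[
\phi:=\frac{\alpha}{\vv\cdot\nabla\theta}=\Big(g+\frac{h_0}{f_0}\Big)q|\nabla u|
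\]
is smooth away from $p_1,\dots,p_M$, and it does not depend on $A$ or $\ee$. The outer arcs are disjoint, so given $\mu>1$ we can choose $g$ with
\begin{equation}\label{mult}
\int_{z_i}^{y_{i+1}}\phi\dd\theta=\log\mu,\qquad 1\le i\le M .
\end{equation}
Near $p_0$ we replace $u$ by the coordinates
\[
\zeta=u\Big(q(\theta,0)\exp\Big(-\int_{z_M}^\theta\phi\Big)\Big)^{1/6},\qquad \hat\zeta=e^{-\theta}\zeta ,
\]
where $q(\theta,0)$ denotes the value of $q$ on $\Gamma_0$.

\begin{lemma}\label{forms}
For small $r>0$, the following estimates hold wherever $|\ee|\le1$.

{\rm(i)} In $B_0=\{|\theta|\le2r,\ |\zeta|\le r\}$,
\begin{gather}
\tfrac a2\theta^2-2b\zeta^8\le\frac{\vv\cdot\nabla\theta}{|\nabla\theta|^2}\le2a\theta^2-\tfrac b2\zeta^8,\label{c1}\\
|\vv\cdot\nabla\zeta|\le C(|\zeta|^7+\zeta^2\theta^2),\qquad \hat\zeta\,\vv\cdot\nabla\hat\zeta\le-\kappa\hat\zeta^8 .\label{c2}
\end{gather}
Here $b=Ab_0$, and $a,b_0>0$ do not depend on $A$ or $\ee$.

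{\rm(ii)} In $B_i=\{|\theta_i|\le2r,\ |u|\le r\}$, $1\le i\le M$, with $\hat\theta_i=\theta_i+u^2$,
\begin{gather}
\kappa_-(\theta_i^{100}+u^{100})\le\vv\cdot\nabla\theta_i\le\kappa_+(\theta_i^{100}+u^{100}),\label{t1}\\
k_u\le-\kappa,\qquad \vv\cdot\nabla\hat\theta_i\le C\hat\theta_i^{100}.\label{t2}
\end{gather}
The constants $\kappa_\pm>0$ depend only on $u$ and $q$.
\end{lemma}

\begin{proof}
Write $V=\vv\cdot\nabla\theta=f\,\ww\cdot\nabla\theta+O(u^{102})$, and note that $\ww\cdot\nabla\theta=6q|\nabla u|$ on $\Gamma_0$. Near $p_0$ this gives $V=(a+o(1))\theta^2-(Ab_0+o(1))\zeta^8$, hence \eqref{c1}. The prescribed jets also give
\[
V-V(\theta,0)=O(|u|\theta^2+u^8),\qquad k_u-k_u(\theta,0)=-(\kappa+o(1))u^6+O(|u|\theta^2).
\]
Put $\zeta=ue^{l(\theta)}$, so that $\vv\cdot\nabla\zeta=(k_u+l'V)\zeta$. On $\Gamma_0$ the bracket equals $k_u+\frac16(k_q-\alpha)=0$. Therefore
\[
\vv\cdot\nabla\zeta=\big[-(\kappa'+o(1))\zeta^6+O(|\zeta|\theta^2)\big]\zeta .
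\]
For $\hat\zeta$ the bracket acquires the term $-V$, which absorbs $O(|\zeta|\theta^2)$. This proves \eqref{c2}.

Near $p_i$ we have $f=(1+o(1))|x-p_i|^{100}$ and $q<0$, which gives \eqref{t1}. Also $k_u(p_i)<0$. Finally $\vv\cdot\nabla\hat\theta_i\le\kappa_+(\theta_i^{100}+u^{100})-2\kappa u^2\le C\hat\theta_i^{100}$.
\end{proof}

We fix $r$ so small that, in addition, $e^{4r}\le\frac32$, the boxes are disjoint from each other and from the circles, and $\frac12\le|\nabla\theta|^2\le2$ in them.

\subsection{The drift away from the network}

\begin{lemma}\label{stab}
For every neighborhood $\mathcal U$ of $\Gamma$ there is a neighborhood $\mathcal U'$ with the following property. If $\ee$ is smooth and $|\ee|\le1$ on $\mathcal U$, then every trajectory starting in $\mathcal U'$ stays in $\mathcal U$ and converges to a zero of $\vv$ on $\Gamma$.
\end{lemma}

\begin{proof}
A trajectory near $\Gamma$ makes passages of three kinds: along a compact arc without zeros, near a saddle, and through a box $B_i$. If it begins a passage close enough to $\Gamma$, it stays as close as we wish during that passage, uniformly in $\ee$. For arcs this is Gronwall's inequality. Near $y_i$ and $z_i$ it holds because $|q|$, respectively $|u|$, decreases. In the boxes it holds because $|u|$ or $|\hat\zeta|$ decreases.

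A trajectory which crosses $\{\theta_i=-r\}$ close to $\Gamma$ never reaches $\{\theta_i=0\}$. Indeed, $\theta$ stays negative by \eqref{c1} if $i=0$, and $\hat\theta_i$ stays negative by \eqref{t2} if $i\ge1$. Every directed cycle of $\Gamma$ contains some $p_i$, so the number of passages is bounded. This gives $\mathcal U'$.

The last passage never ends. If it is near a saddle, the trajectory converges to that saddle. If it is in $B_i$, then $u\to0$, so the $\omega$-limit set is an invariant subset of $\Gamma_0\cap B_i$ and equals $\{p_i\}$.
\end{proof}

We recall two classical facts. First, a compact asymptotically stable set of a smooth flow has a smooth Lyapunov function: it vanishes on the set, and elsewhere in a neighborhood it is positive with negative derivative along the flow \cite{Wi}. Second, if every component of a compact cobordism meets the lower boundary, then the cobordism carries a Morse function without critical points of index $0$ \cite[Theorem 8.1]{Mi}.

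\begin{lemma}\label{ext}
There are a polynomial field $\ee$, a compact neighborhood $D\subset\Omega$ of $\Gamma$, and a smooth function $E$ on $\Omega_1=\bar\Omega\setminus\operatorname{int}D$ such that:
\begin{itemize}
\item[(i)] $|\ee|\le1$ on $D$, and $D$ is forward invariant and lies in the basin of the asymptotically stable set $\Gamma$;
\item[(ii)] $(\Omega_1,E)$ satisfies the hypothesis of Lemma \ref{hyp}, and $\partial_\nn E>0$ on $\partial\Omega$;
\item[(iii)] Theorem \ref{main}(i) holds.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\vv_0$ be the field \eqref{v} with $\ee=0$. By Lemma \ref{stab}, $\Gamma$ is asymptotically stable for $\vv_0$. Let $D$ be a small sublevel set of a Lyapunov function. Since $\Omega$ is connected, every component of $\Omega_1$ meets $\partial D$. So there is a Morse function $E:\Omega_1\to[0,1]$, equal to $0$ on $\partial D$ and $1$ on $\partial\Omega$, whose critical points are interior and are not local minima.

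Near $\partial D$ we have $\vv_0\cdot\nabla E<0$. Interpolating in a collar, we obtain a smooth field $\tilde\vv$ which equals $\vv_0$ near $D$, equals $-\nabla E$ beyond the collar, and satisfies $\tilde\vv\cdot\nabla E<0$ at noncritical points. The field $\tilde\ee=(uq)^{-102}(\tilde\vv-\vv_0)$ is smooth on $\bar\Omega$ and vanishes near $D$. Let $\ee$ be a polynomial field which is $C^1$-close to $\tilde\ee$ and equal to it at the critical points of $E$. Then (ii) holds and $\vv\cdot\nn<0$.

Let $\mathcal U'$ be given by Lemma \ref{stab} for $\mathcal U=D$. The flow of $\vv_0$ enters $D$ transversally and carries $D$ into the interior of $\mathcal U'$ in finite time. The same holds for $\vv$ when $\ee$ is small enough on $D$. This proves (i). Now (iii) follows from (i), (ii) and Lemma \ref{stab}.
\end{proof}

\section{Passage of the diffusion along the network}\label{local}

Take a thin closed regular neighborhood $\mathcal N\subset D$ of $\Gamma$. We cut it along the following level sets of $\theta$:
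\[
S_1=\{\theta=r\},\qquad S_{M+1}=\{\theta=-r\},\qquad \Sigma_i^\pm=\{\theta_i=\pm r\}\quad(1\le i\le M),
\]
and one level set $S_i$ between $z_{i-1}$ and $y_i$ for each $2\le i\le M$. The field is transversal to all of them. The resulting pieces, with $1\le i\le M$, are:
\[
\begin{array}{c|c|c|c}
\text{piece}&\text{contains}&\text{entrances}&\text{exits}\\ \hline
R_i&\Gamma_i&S_i,\ \Sigma_i^+&S_{i+1},\ \Sigma_i^-\\
P_0&p_0&S_{M+1}&S_1\\
P_i&p_i&\Sigma_i^-&\Sigma_i^+
\end{array}
\]
We enlarge each piece by moving its entrances a fixed small distance upstream, to $\theta_i=-2r$ in the case of $P_i$. In this section $\tau$ is the exit time from the enlarged piece.

Let $E_*$ be a Lyapunov function of $\Gamma$ for $\vv$, and fix $\delta>0$ with $\{E_*\le2\delta\}\subset\operatorname{int}\mathcal N$. \emph{All starting points in this section satisfy $E_*\le\delta$.} By (B), w.o.p. the process stays in $\{E_*\le2\delta\}$ up to time $\ep^{-3}$, and during this time it can leave an enlarged piece only through an exit.

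\subsection{Passage through $R_i$}

There are smooth functions $\Phi_i,\Psi_i$ on the enlarged piece with the following values on $\Gamma$.
\begin{itemize}
\item On the arc of $\Gamma_0$ through $y_i$: $\Phi_i=\int_{y_i}^\theta\phi$ and $\Psi_i=0$.
\item On the arc of $\Gamma_0$ through $z_i$: $\Phi_i=\int_{z_i}^\theta\phi$ and $\Psi_i=1$.
\item On $\Gamma_i$: $\Phi_i=0$ and $\vv\cdot\nabla\Psi_i=|\nabla H|^2$.
\end{itemize}
Indeed, these data are smooth on each curve. They agree at the transversal crossings by \eqref{var}, so they extend smoothly. We measure the distance to the network by
\[
X_i=\ep^{-1}He^{-\Phi_i}.
\]
A smooth function vanishing on $\Gamma$ is $O(|uq|)$. Hence
\begin{equation}\label{cob}
\vv\cdot\nabla X_i=O(|uq|)X_i,\qquad \ep^2|\nabla X_i|^2=\vv\cdot\nabla\Psi_i+O(|uq|).
\end{equation}
The sign of $X_i$ identifies the exit: $X_i\ge0$ on $S_{i+1}$ and $X_i\le0$ on $\Sigma_i^-$. By \eqref{mult}, up to factors $1+O(|u|)$,
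\begin{equation}\label{trans}
X_{i+1}=\mu X_i\ \text{ on }S_{i+1}\ (i<M),\qquad X_M=\frac{\zeta^6}{\ep}\ \text{ on }S_{M+1},\qquad X_1=\frac{\mu\zeta^6}{\ep}\ \text{ on }S_1 .
\end{equation}

\begin{lemma}\label{reg}
If $Z_0\in R_i$, then $\tau\le\Lambda^3$ w.o.p. If moreover $Z_0\in S_i\cup\Sigma_i^+$ and $|X_i(Z_0)|\le\Lambda^2$, then on an extension of the probability space there is a standard normal variable $\xi$ such that w.o.p.
\[
|X_i(Z_\tau)-X_i(Z_0)-\xi|\le\ep^{1/15}.
\]
\end{lemma}

\begin{proof}
Take a smooth function equal to $1+q^2-u^2$ near $y_i$, equal to $u^2-q^2$ near $z_i$, and with negative derivative along the edges. If $\mathcal N$ is thin, Lemma \ref{hyp} applies to it and gives the first claim.

Stop the process also at time $\Lambda^3$ and when $|X_i|=\Lambda^3$. Until then $|uq|^6\le C|H|\le C\ep\Lambda^3$. Let $\mathcal M$ be the martingale part of $X_i(Z)$. By \eqref{cob} and \eqref{noise}, w.o.p.
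\[
X_i(Z_t)=X_i(Z_0)+\mathcal M_t+O(\ep^{1/7}),\qquad
\langle\mathcal M\rangle_t=\Psi_i(Z_t)-\Psi_i(Z_0)+O(\ep^{1/7}).
\]
By the Dambis--Dubins--Schwarz theorem, $\mathcal M_t=\tilde W_{\langle\mathcal M\rangle_t}$ for a Brownian motion $\tilde W$, continued independently after the stopping time. As $\Psi_i$ is bounded, $\sup|\mathcal M|\le\Lambda$ w.o.p. So the level $\Lambda^3$ is not reached, and $\langle\mathcal M\rangle_\tau=1+O(\ep^{1/7})$. With $\xi=\tilde W_1$ we get $|\mathcal M_\tau-\xi|\le\ep^{1/14}\Lambda$ w.o.p.
\end{proof}

\subsection{Passage through $P_0$}

Define positive numbers $d$, $\zeta_*$ and $K$ by
\[
ad^3=\frac{\ep^2\Lambda}{60},\qquad 2^{10}b\,\zeta_*^8=ad^2,\qquad K=\frac{\mu\zeta_*^6}{\ep}.
\]
Then $\zeta_*\asymp\ep^{1/6}\Lambda^{1/12}$, and $K^2/\Lambda$ is a constant proportional to $A^{-3/2}$. We choose $A$ so large that
\begin{equation}\label{A}
\mu^2K^2\le\Lambda/100 .
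\end{equation}
The next lemma says that $P_0$ transmits values below $K$ and cuts larger values down to the order of $K$. We assume $\mu\ge10^6$.

\begin{lemma}\label{cap}
Let $Z_0\in P_0$. Outside an event of probability $O(\ep^{1/10})$, we have $\tau\le\ep^{-1}$ and $Z_\tau\in S_1$. If $Z_0\in S_{M+1}$, then outside such an event $x=\mu X_M(Z_0)$ and $x'=X_1(Z_\tau)$ also satisfy
\[
|x'-x|\le\ep^{1/15}\quad\text{if }x\le K,\qquad\quad K/2\le x'\le\mu K\quad\text{if }x>K .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Suppose that $|\zeta|\le\frac32\zeta_*$ and $\theta\ge-\frac32r$ initially. Stop the process also when $|\zeta|=2\zeta_*$. Until then $\vv\cdot\nabla\theta\ge\frac a2|\nabla\theta|^2(\theta^2-d^2)$ by \eqref{c1}. Lemma \ref{flat} bounds the mean of the stopping time by $C\ep^{-1/30-2/3}=C\ep^{-7/10}$. So this time is at most $\ep^{-4/5}$ with probability $1-O(\ep^{1/10})$.

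On that event, \eqref{c1} and \eqref{noise} for $\theta$ give $\int\theta^2\dd t\le C$ w.o.p. Then \eqref{c2} and \eqref{noise} give
\begin{equation}\label{frozen}
|\zeta(Z_t)-\zeta(Z_0)|\le C(\zeta_*^7\ep^{-4/5}+\zeta_*^2)+\ep^{3/5}\Lambda\le\ep^{1/3}\Lambda .
\end{equation}
Thus the level $2\zeta_*$ is not reached and the process leaves through $S_1$. If $x\le K$, this step applies by \eqref{trans}, and it gives $x'-x=O(\ep^{1/6}\Lambda^2)$.

\textbf{Step 2.} Consider a general starting point. Up to time $\ep^{-1}$ the error in \eqref{noise} for $\hat\zeta$ is $o(\zeta_*)$. By \eqref{c2}, $|\hat\zeta|$ never increases by more than $o(\zeta_*)$, and for $l\ge\zeta_*$ it cannot stay in $[l,4l]$ longer than $Cl^{-6}$. Summing over dyadic $l$, we see that within time $C\zeta_*^{-6}=o(\ep^{-1})$ the process exits or reaches $\{|\zeta|\le\frac32\zeta_*\}$. In the latter case Step 1 applies from the first such time. Hence $\tau\le\ep^{-1}$.

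If $x>K$, then $|\zeta|\ge(1-o(1))\zeta_*$ initially. By \eqref{frozen} the same holds at the exit, so $x'\ge K/2$.

\textbf{Step 3.} Let $Z_0\in S_{M+1}$. Where $|\zeta|\ge5\zeta_*$ and $|\theta|\le7d$, \eqref{c1} gives
\[
\frac{\vv\cdot\nabla\theta}{|\nabla\theta|^2}\le\Big(98-\frac{5^8}{2^{11}}\Big)ad^2\le-90ad^2 .
\]
The function $\psi=\exp(100ad^2\theta/\ep^2)$ satisfies
\[
\LL\psi=\frac{100ad^2}{\ep^2}\big(\vv\cdot\nabla\theta+50ad^2|\nabla\theta|^2+O(\ep^2)\big)\psi .
\]
Thus $\LL\psi\le0$ in that region. Where $\theta\le-7d$, we have $\psi\le\ep^{11}$ and $\LL\psi\le C\ep^9$. By Dynkin's formula, the probability that $\theta$ reaches $0$ by time $\min\{\tau,\ep^{-1}\}$, with $|\zeta|\ge5\zeta_*$ throughout, is $O(\ep^8)$. Outside this event $|\zeta|\le5\zeta_*$ at some time before the exit. By Step 2, $|\zeta(Z_\tau)|\le(5e^{4r}+o(1))\zeta_*\le9\zeta_*$, and so $x'\le10^6K\le\mu K$.
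\end{proof}

\subsection{Passage through $P_i$ for $i\ge1$}

Put $\omega=\ep^{2/101}$ and $T_*=\omega^2\ep^{-2}$.

\begin{lemma}\label{trap}
There are $\kappa_1,C_1>0$, depending only on $u$ and $q$, such that the following holds. If $Z_0\in P_i$, then $\EE\tau\le C_1T_*$, and w.o.p. $\tau\le\Lambda^2T_*$ and $Z_\tau\in\Sigma_i^+$. If $Z_0\in\Sigma_i^-$, then also
\[
\EE\tau\ge\kappa_1T_*,\qquad \EE\int_0^\tau|Z_t-p_i|\dd t=o(T_*),\qquad |u(Z_\tau)|\le\ep^{1/2}\ \text{ w.o.p.}
\]
\end{lemma}

\begin{proof}
The first claims follow from \eqref{t1}, Lemma \ref{flat} with $j=100$ and $d=0$, and \eqref{tail}. Dynkin's formula for $\theta_i$ gives $\EE\int_0^\tau|Z_t-p_i|^{100}\dd t\le C$. By H\"older's inequality, $\EE\int_0^\tau|Z_t-p_i|\dd t\le CT_*^{99/100}$.

Let $Z_0\in\Sigma_i^-$. By \eqref{t2} and \eqref{noise}, w.o.p. $|u(Z_t)|\le re^{-\kappa t}+C\ep\Lambda$ for $t\le\tau$. Initially $\hat\theta_i\le-r/2$. Up to time $\Lambda^2$, w.o.p. $\hat\theta_i$ does not cross $[-2/\Lambda,-1/\Lambda]$, because its drift there is at most $C\Lambda^{-100}$. So $\theta_i$ first reaches $0$ after time $\Lambda^2$, and from then on $|u|\le C\ep\Lambda$. This proves the bound on $u(Z_\tau)$.

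Finally, restart at that time. While $|\theta_i|,|u|\le\omega$, we have $|\LL\theta_i|\le3\kappa_+\omega^{100}$. Over a time $2\kappa_1T_*$, the drift moves $\theta_i$ by at most $6\kappa_+\kappa_1\omega$, and its martingale part has variance at most $4\kappa_1\omega^2$. If $\kappa_1$ is small in terms of $\kappa_+$, Doob's inequality gives $\PP(\tau\ge2\kappa_1T_*)\ge\frac12$.
\end{proof}

\section{Location of the diffusion as $s\to+\infty$}\label{global}

Put $L=2M\log\mu$. Since $K^2/\Lambda$ is constant and $\Lambda=\frac12\log(s/2)$, there is a constant $t_0$ with
\begin{equation}\label{phase}
\frac{\log K}{M\log\mu}=t_0+\frac{\log\log s}{L}+o(1).
\end{equation}
This defines $\gamma_s$. The aim of this section is the following result.

\begin{proposition}\label{occ}
For a suitable choice of $\mu$ there are $\kappa_2,C_2>0$ and a stopping time $\tau_*$ such that, with probability tending to $1$ uniformly in $Z_0\in D$, the path stays in $\Omega$ up to time $\tau_*$ and
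\[
Z_{\tau_*}\in D,\qquad \kappa_2s\le\tau_*\le C_2s,\qquad \frac1{\tau_*}\int_0^{\tau_*}|Z_t-\gamma_s|\dd t\le\eta .
\]
\end{proposition}

\subsection{A Gaussian model}

By Lemma \ref{reg} and \eqref{trans}, each step along the network adds a standard normal variable and then multiplies by $\mu$. Accordingly, let $\xi_0,\xi_1,\dots$ be independent standard normal variables. For $x\in\mathbb R$ and $1\le i\le M$, put $Y_n=x+\sum_{k=0}^n\mu^{-k}\xi_k$ and
\[
\nu=\inf\{n\ge0:Y_n<0\},\qquad \nu'=\inf\{n\ge0:\ M\mid i+n,\ \ \mu^{n+1}Y_n>K\}.
\]
Let $n_0=\lfloor\log K/\log\mu\rfloor$. The next lemma is a discrete version of cycling.

\begin{lemma}\label{gauss}
There are absolute constants $C_0$ and $\mu_0\ge10^6$ such that, for fixed $\mu\ge\mu_0$ and large $K$:
\begin{itemize}
\item[(i)] $\PP(1\le\nu<\infty)\le C_0/\mu$ for every $x$;
\item[(ii)] if $i=1$ and $K/2\le x\le\mu K$, then $Q=\PP(Y_\infty<0)$ satisfies
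\[
Q\ge e^{-\mu^2K^2},\qquad \PP(\nu<\nu')\ge Q/2,\qquad \PP(\nu<\infty,\ |\nu-n_0|>2)\le C_0Q/\mu .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Given the sequence up to a finite time $\nu$, the event $Y_\infty<0$ has probability at least $\frac12$ by symmetry. Hence, for any set $F$ of integers,
\begin{equation}\label{refl}
\PP(\nu\in F)\le2\,\PP(\nu\in F,\ Y_\infty<0).
\end{equation}
As $Y_0$ has density at most $1$, we have $\PP(Y_0\ge0>Y_\infty)\le\EE|Y_\infty-Y_0|\le C/\mu$. This gives (i).

In (ii), the variance of $Y_\infty$ lies in $(1,2)$, which gives the bound on $Q$. Let $\PP^*=\PP(\,\cdot\mid Y_\infty<0)$ and $\rho_n=x\mu^{-n-1}$. Gaussian regression on $Y_\infty$ gives
\begin{equation}\label{bridge}
xY_n=\rho_n^2+\rho_nG_n-(1-\mu^{-2n-2})\Theta,\qquad \Theta=-xY_\infty .
\end{equation}
Here $(G_n)$ is a centered Gaussian family, independent of $\Theta$, with variances at most $2$. Under $\PP^*$, for large $x$, the variable $\Theta$ has density at most $2e^{-t/2}$ on $(0,\infty)$.

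For $n\le n_0-3$ we have $\rho_n\ge\mu^{n_0-n-2}\ge\mu$. If $\Theta<\mu^2/2$ and $|G_n|\le\rho_n/2$, then $Y_n>0$. Therefore
\[
\PP^*(\nu\le n_0-3)\le4e^{-\mu^2/4}+2\sum_{k\ge1}e^{-\mu^{2k}/16}\le C/\mu .
\]
For $n=n_0+2$ we have $\rho_n\le1/\mu$, and so
\[
\PP^*(\nu>n_0+2)\le\PP^*\big(\Theta\le2\mu^{-2}+2\mu^{-1}|G_n|\big)\le C/\mu .
\]
With \eqref{refl}, these two bounds give the last inequality of (ii).

Finally, $\nu'\ge1$ because $i=1$. For $n\ge1$, \eqref{bridge} gives $\mu^{n+1}Y_n\le\rho_n+G_n\le K/\mu+G_n$ under $\PP^*$. Hence $\PP^*(\nu'\le n_0+2)\le(n_0+2)e^{-K^2/16}\to0$. It follows that $\PP^*(\nu<\nu')\ge\frac12$ if $\mu_0$ is large.
\end{proof}

We now fix
\begin{equation}\label{mu}
\mu=\max\Big\{\mu_0,\ \frac{128\,C_0C_1\diam\Omega}{\kappa_1\eta}\Big\}.
\end{equation}
There is no circularity, since $\mu_0,C_0,C_1,\kappa_1$ do not depend on $\mu$, $g$, $A$ or $\ee$.

\subsection{Excursions between the flat zeros}

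Let $\Sigma^-=\bigcup_{k=1}^M\Sigma_k^-$. A \emph{round} starts on $S_i\cup\Sigma_i^+$ at a point with $|X_i|\le\mu K$. It ends by an \emph{exit at $k$} when the process reaches $\Sigma_k^-$, or by a \emph{cut} when it completes a passage through $P_0$ that began with $\mu X_M>K$, whichever comes first.

\begin{lemma}\label{round}
A round can be coupled with the Gaussian model for $x=X_i(Z_0)$ so that the following holds outside an event of probability $O(\ep^{1/16})$. The round lasts at most $\ep^{-1}\Lambda^2$ and ends at a point with $|u|\le\ep^{1/7}$. If $\nu<\nu'$, it ends by an exit at $i+\nu$ modulo $M$. Otherwise it ends by a cut, with $K/2\le X_1\le\mu K$.
\end{lemma}

\begin{proof}
Number the successive passages through the pieces $R_k$ by $n=0,1,\dots$, and follow them up to $n_1=M\lceil\Lambda\rceil$. Apply Lemmas \ref{reg} and \ref{cap} at each passage. By the strong Markov property, each variable $\xi_n$ from Lemma \ref{reg} is standard normal given the past. We complete them to an independent sequence after the round has ended or an exceptional event has occurred. The exceptional events have total probability $O(\Lambda\ep^{1/10})$.

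W.o.p. all these $|\xi_n|$ are at most $\Lambda$, and the value after an uncut passage through $P_0$ is at most $K+1$. So all values stay below $\Lambda^2$. In particular $|u|\le\ep^{1/7}$ at the sections, and the lemmas remain applicable. By \eqref{trans} and induction, the value at the end of passage $n$ is $\mu^n(Y_n+O(\ep^{1/15}))$, uniformly in $n$.

The round and the model can therefore disagree only if some $Y_n$ is within $O(\ep^{1/15})$ of $0$ or of $K\mu^{-n-1}$. Each $Y_n$ has density at most $1$, so this has probability $O(\Lambda\ep^{1/15})$. Lastly, take $n\in(n_1-M,n_1]$ with $M\mid i+n$. Then $\PP(\min\{\nu,\nu'\}>n_1)\le\PP(0\le Y_n\le K\mu^{-n-1})\le\ep$.
\end{proof}

Let $I\subset\{1,\dots,M\}$ be the set of residues of $n_0-1,\dots,n_0+3$ modulo $M$. By \eqref{phase} and the choice of the $p_k$,
\begin{equation}\label{close}
|p_k-\gamma_s|\le\eta/2\qquad\text{for }k\in I .
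\end{equation}

\begin{lemma}\label{exc}
Let $\sigma$ be the hitting time of $\Sigma^-$, and define $\iota$ by $Z_\sigma\in\Sigma_\iota^-$. From any starting point of a round, $\sigma\le\ep^{-3/2}$ and $|u(Z_\sigma)|\le\ep^{1/7}$ outside an event of probability $O(\ep^{1/20})$. If $Z_0\in\Sigma_i^+$ and $|u(Z_0)|\le\ep^{1/2}$, then also
\[
\PP(\iota\notin I)\le\tfrac12\mathbf 1_{\{i\notin I\}}+8C_0/\mu .
\]
\end{lemma}

\begin{proof}
Run successive rounds until there is an exit or the exceptional event of Lemma \ref{round} occurs. Every round after the first starts on $S_1$ with $K/2\le x\le\mu K$. By \eqref{A}, the corresponding $Q$ is at least $\ep^{1/100}$, which is much larger than $\ep^{1/16}$.

Given the past, let $\pi$ be the probability that such a round ends by a non-exceptional exit. Lemmas \ref{gauss} and \ref{round} give $\pi\ge Q/3$. They also bound the probability of an exit outside $I$ by $6C_0\pi/\mu$, and that of the exceptional event by $C\ep^{1/16-1/100}\pi\le\ep^{1/20}\pi$. The expected sum of $\pi$ over these rounds is at most $1$. So in total they contribute at most $6C_0/\mu$ and $\ep^{1/20}$ to the two probabilities. W.o.p. there are at most $\ep^{-1/50}$ rounds, which gives $\sigma\le\ep^{-3/2}$.

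Under the last hypothesis, the first round has $x=O(\ep^2)$. Then $\PP(\nu=0)=\frac12+o(1)$, and this outcome is an exit at $i$. By Lemma \ref{gauss}(i), all other exits in the first round have probability at most $C_0/\mu+o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{occ}]
\textbf{Step 1.} We first reach $\Sigma^-$. By Lemma \ref{ext}(i) and Gronwall's inequality, w.o.p. the process goes from $D$ to $\{E_*\le\delta/2\}$ in bounded time without leaving $\Omega$. By (B) it then stays in $\{E_*\le\delta\}\subset D$ up to time $\ep^{-3}$. After at most $M+1$ passages it reaches $\Sigma^-$ or $S_{M+1}$. In the second case Lemma \ref{cap} brings it to the starting point of a round. By Lemmas \ref{reg}--\ref{trap} and \ref{exc}, with probability tending to $1$ it reaches $\Sigma^-$ in time $O(\Lambda^2T_*)=o(s)$.

\textbf{Step 2.} A \emph{cycle} is a passage from $\Sigma_i^-$ through $P_i$ to $\Sigma_i^+$, followed by an excursion back to $\Sigma^-$. Let $n=\lceil\omega^{-2}\rceil$, so that $nT_*\sim s/2$, and let $\tau_*$ be the end of the $n$-th cycle. An exceptional event of Lemma \ref{trap} or \ref{exc} occurs in these cycles with probability $O(\ep^{1/20-4/101})\to0$. Otherwise the excursions take total time at most $n\ep^{-3/2}=o(s)$.

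Let $P_{\iota_k}$ be the piece visited at the start of the $k$-th cycle, $\tau_k$ the passage time through it, and $\chi_k=\mathbf 1_{\{\iota_k\notin I\}}$. Set $\tau_k=\chi_k=0$ after an exceptional event. Let $\mathcal F_k$ be the past at the start of the $k$-th cycle. Before any exceptional event,
\[
\kappa_1T_*\le\EE(\tau_k|\mathcal F_k)\le C_1T_*,\qquad \EE(\tau_k^2|\mathcal F_k)\le2C_1^2T_*^2,\qquad
\EE(\chi_{k+1}|\mathcal F_k)\le\frac{\chi_k}2+\frac{8C_0}\mu .
\]
Martingale differences are orthogonal. So the averages of $\tau_k/T_*$, $\chi_{k+1}$ and $\chi_k\tau_k/T_*$ differ from the averages of their conditional means by $o(1)$ in probability. Consequently, with probability tending to $1$,
\[
\frac{\kappa_1}2\le\frac{\sum\tau_k}{nT_*}\le2C_1,\qquad
\frac{\sum\chi_k}n\le\frac{16C_0}\mu+o(1),\qquad
\frac{\sum\chi_k\tau_k}{nT_*}\le\frac{16C_0C_1}\mu+o(1).
\]
The first estimate gives $\kappa_2s\le\tau_*\le C_2s$.

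\textbf{Step 3.} By Lemma \ref{trap}, the integrals of $|Z_t-p_{\iota_k}|$ over the $n$ passages add up to $o(s)$ in mean. Using \eqref{close} and \eqref{mu}, we obtain with probability tending to $1$
\[
\frac1{\tau_*}\int_0^{\tau_*}|Z_t-\gamma_s|\dd t\le\frac\eta2+\frac{32C_0C_1}{\kappa_1\mu}\diam\Omega+o(1)\le\eta .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $c$ be Lipschitz, and let $\lambda^{\mathcal N}(s)$ and $\lambda^{\mathcal D}(s)$ be the Neumann and Dirichlet principal eigenvalues. A positive eigenfunction $\varphi$ with eigenvalue $\lambda$ satisfies $\LL\varphi=s^{-1}(c-\lambda)\varphi$. Hence, up to the exit time $\tau_\Omega$ from $\Omega$,
\begin{equation}\label{FK}
\varphi(Z_t)\exp\Big(\frac1s\int_0^t\big(\lambda-c(Z)\big)\Big)\quad\text{is a nonnegative martingale.}
\end{equation}
Let $\mathcal G$ be the event of Proposition \ref{occ} and put $\bar\tau=\min\{\tau_*,\tau_\Omega,C_2s\}$. On $\mathcal G$,
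\begin{equation}\label{avg}
\bar\tau=\tau_*\ge\kappa_2s,\qquad\Big|\frac1{\bar\tau}\int_0^{\bar\tau}c(Z_t)\dd t-c(\gamma_s)\Big|\le\eta\Lip(c).
\end{equation}

\begin{lemma}[Upper estimate]\label{up}
$\limsup_{s\to+\infty}\big(\lambda^{\mathcal D}(s)-c(\gamma_s)\big)\le\eta\Lip(c)$.
\end{lemma}

\begin{proof}
Suppose that $\lambda^{\mathcal D}(s)\ge c(\gamma_s)+\eta\Lip(c)+\beta$ for some $\beta>0$ along a sequence $s\to+\infty$. Start $Z$ at a minimum point of $\varphi$ on $D$. Since $Z_{\bar\tau}\in D$ on $\mathcal G$, \eqref{FK} and \eqref{avg} give $\min_D\varphi\ge\PP(\mathcal G)e^{\kappa_2\beta}\min_D\varphi$. This is impossible for large $s$.
\end{proof}

\begin{lemma}[Lower estimate]\label{low}
$\liminf_{s\to+\infty}\big(\lambda^{\mathcal N}(s)-c(\gamma_s)\big)\ge-\eta\Lip(c)$.
\end{lemma}

\begin{proof}
Normalize $\max_{\bar\Omega}\varphi=1$, and recall that $|\lambda^{\mathcal N}|\le\|c\|_\infty$. Let $\psi_\ep$ be given by Lemma \ref{hyp} for the pair $(\Omega_1,E)$ of Lemma \ref{ext}. The function
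\[
\tilde\varphi=\varphi-s^{-1}(2\|c\|_\infty+1)\psi_\ep
\]
satisfies $\LL\tilde\varphi>0$ in $\Omega_1$ and $\partial_\nn\tilde\varphi<0$ on $\partial\Omega$. Its maximum over $\Omega_1$ is therefore attained on $\partial D$. As $|\psi_\ep|\le C\Lambda=o(s)$, it follows that $\max_D\varphi\to1$.

Suppose that $\lambda^{\mathcal N}(s)\le c(\gamma_s)-\eta\Lip(c)-\beta$ for some $\beta>0$ along a sequence. Start $Z$ at a maximum point of $\varphi$ on $D$. Then \eqref{FK} and \eqref{avg} give
\[
\max_D\varphi\le e^{-\kappa_2\beta}+e^{2C_2\|c\|_\infty}\big(1-\PP(\mathcal G)\big),
\]
which contradicts $\max_D\varphi\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The field \eqref{v} is polynomial, and part (i) was proved in Lemma \ref{ext}. For each of our boundary conditions, the comparison principle gives $\lambda^{\mathcal N}(s)\le\lambda(s)\le\lambda^{\mathcal D}(s)$. Part (ii) follows from Lemmas \ref{up} and \ref{low}.
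\end{proof}

\begin{remark}
Let $\pi_s$ be the stationary distribution of the diffusion with generator $\Delta+s\vv\cdot\nabla$, normally reflected at $\partial\Omega$. The Neumann eigenfunction satisfies
\[
(\Delta+s\vv\cdot\nabla)\log\varphi+|\nabla\log\varphi|^2=c-\lambda^{\mathcal N}.
\]
Integrating against $\pi_s$, for both $c$ and $-c$, gives $\lambda^{\mathcal N}(s;c)\le\int c\dd\pi_s\le-\lambda^{\mathcal N}(s;-c)$. So \eqref{asym} also holds with $\int c\dd\pi_s$ in place of $\lambda(s)$. For small $\eta$, the stationary measures of this planar polynomial system have no zero-noise limit.
\end{remark}

\section{An application}\label{appl}

Consider a population with density $U$ and Lipschitz growth rate $\varrho$:
\begin{equation}\label{pop}
\begin{cases}
U_t=\Delta U+s\vv\cdot\nabla U+U(\varrho(x)-U),&x\in\Omega,\ t>0,\\
\nabla U\cdot\nn=0,&x\in\partial\Omega,\ t>0,\\
U(\cdot,0)\ge0,\quad U(\cdot,0)\not\equiv0 .
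\end{cases}
\end{equation}
Let $\lambda(s)$ be the Neumann eigenvalue of \eqref{eq} with $c=-\varrho$. If $\lambda(s)<0$, the population \emph{persists}: all solutions converge to the unique positive steady state. If $\lambda(s)>0$, it \emph{goes extinct}: all solutions decay exponentially. See \cite[Section 3.2]{CC}.

In \cite{BWXZZ} these outcomes were shown to alternate for an infinitely oscillating drift and a growth rate obeying several quantitative conditions. In the plane neither restriction is needed.

\begin{proposition}
Suppose that $\varrho$ takes both signs in $\Omega$. Then there are a polynomial field $\vv$ as in Theorem \ref{main}(i), a number $L>0$, and nonempty open intervals $J_+$, $J_-$ with the following property. For all large $s$, the population in \eqref{pop} persists if $\log\log s\in J_++L\mathbb Z$, and it goes extinct if $\log\log s\in J_-+L\mathbb Z$.
\end{proposition}

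\begin{proof}
Choose $\gamma$ and $\beta>0$ so that $\varrho\circ\gamma>2\beta$ on one open arc and $\varrho\circ\gamma<-2\beta$ on another. Apply Theorem \ref{main} with $\eta\Lip(\varrho)<\beta$. For large $s$, \eqref{asym} gives $\lambda(s)<-\beta$ when $\gamma_s$ lies on the first arc, and $\lambda(s)>\beta$ when it lies on the second.
\end{proof}

The sign condition is necessary. If $\varrho$ does not take both signs, the outcome is the same for every drift and every $s$.

\end{document}
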